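# A short proof of the Ludwig–Reitzner theorem on elementary moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ludwig and Reitzner proved that any two dissections of a polyhedron into simplices are connected by elementary moves: cutting one simplex into two, or the reverse. We give a short, self-contained proof that uses no polytopes other than simplices. It proves a stronger statement, asserted by Sah in 1979: the two dissections have a common refinement that is reached from each of them by cuts alone.

## 1. Introduction

Square brackets denote convex hulls. Two $n$-simplices in $\mathbb R^N$ *overlap* if their intersection has dimension $n$. A *dissection* of a set $P\subset\mathbb R^N$ is a finite set of pairwise non-overlapping $n$-simplices with union $P$. Dissections are called triangulations in [3]. The simplices need not meet face to face, and $P$ need not be convex or lie in an $n$-dimensional affine subspace.

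Let $x$ be a relative interior point of an edge $[v_0,v_1]$ of the simplex $S=[v_0,\dots,v_n]$. To *bisect* $S$ at $x$ is to replace it by its two *halves*
$$[v_0,x,v_2,\dots,v_n]\qquad\text{and}\qquad[x,v_1,v_2,\dots,v_n].$$
Equivalently, $S$ is cut in two by a hyperplane containing an $(n-2)$-dimensional face. An *elementary move* on a dissection is the bisection of one member, all others being left unchanged, or the reverse operation.

**Theorem 1** (Ludwig–Reitzner [3]). *Let $P\subset \mathbb R^N$ be a finite union of $n$-dimensional polytopes. Any two dissections of $P$ are connected by finitely many elementary moves.*

Write $\alpha\to\delta$ if $\delta$ arises from $\alpha$ by a finite, possibly empty, sequence of bisections. We prove the following.

**Theorem 2.** *For any two dissections $\alpha,\beta$ of $P$ there is a dissection $\delta$ with $\alpha\to\delta$ and $\beta\to\delta$.*

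Theorem 1 follows at once: go from $\alpha$ to $\delta$, and then backwards to $\beta$.

### Previous results

Ludwig and Reitzner used Theorem 1 to extend valuations from simplices to polyhedra. See [5, Section 17] for a textbook account of the subject. Their proof, an induction on dimension, passes through arbitrary convex polytopes. Its main lemma says that the starrings of a polytope at any two points are equivalent by elementary moves. This is proved by a second induction, on the number of vertices. Inside that induction, a point is moved across a sequence of facet hyperplanes, with a retriangulation at each crossing and separate treatment of degenerate positions. A further induction over a hyperplane arrangement finishes the proof.

There are related, harder theorems for face-to-face triangulations. Morelli [4] and Włodarczyk [7] showed that any two such triangulations of a convex polytope are connected by stellar subdivisions and their inverses. An outline, using simplicial cobordisms and convex lifting functions, is in [2, Section 2]. Adiprasito and Pak [1] proved that any two face-to-face triangulations of a polyhedron have a common iterated stellar subdivision.

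Theorem 2 was stated by Sah [6, Lemma 2.2]. As recounted in [3], where it is described as an open problem, Sah later replaced it by the statement of Theorem 1. I know of no earlier proof of Theorem 2. It differs from the theorem of [1] in both directions: starring a triangle at an interior point is not a sequence of bisections, and bisections need not preserve the face-to-face property.

### What is new

The main contribution is the short proof. Each of its four lemmas comes down to repeating one explicit bisection, and the induction hypothesis on dimension is invoked once. It needs no starrings of polytopes, shellings, convex lifting functions or general position arguments. No result from the literature is used. In addition, it yields Theorem 2.

Several ideas have precedents. Lemma 1 is a classical cutting argument of piecewise linear topology (cf. [8]). Coning over moves in a facet is used in [3]. The plan of aligning simplices with the rays from a point, lifting subdivisions along these rays, and peeling off simplices parallels the scaled fins, ray-centric subdivisions and sheddings of [1]. There, the alignment requires a delicate algorithm. Here each simplex can be treated independently of its neighbours, and the alignment is a one-line computation in barycentric coordinates (Lemma 2).

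## 2. Four lemmas

We write $S\to\sigma$ for $\{S\}\to\sigma$. Members of a dissection are bisected independently. Thus $\alpha\to\delta$ holds exactly when $\delta=\bigcup_{S\in\alpha}\delta_S$ with $S\to\delta_S$ for each $S\in\alpha$. We also use the following observation.

$(*)$ *If finitely many $n$-simplices cover an $n$-simplex $T$, then those that overlap $T$ already cover $T$.*

Indeed, their union is closed and contains a dense subset of $T$.

In this section we work in $\mathbb R^n$ with $n\ge1$. The letter $S$ denotes an $n$-simplex, and $o\in\mathbb R^n$ is a fixed point. A hyperplane *crosses* an edge if it strictly separates the endpoints.

**Lemma 1 (cutting).** *For every hyperplane $H$ there is $\sigma$ with $S\to\sigma$ such that each member of $\sigma$ lies in a closed half-space bounded by $H$. Moreover, every new vertex is a point where $H$ crosses an edge of $S$.*

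*Proof.* Induct on the number of crossed edges. If there are none, take $\sigma=\{S\}$. Otherwise bisect $S$ at a point $x$ where $H$ crosses an edge. No edge with endpoint $x$ is crossed. So the crossed edges of each half form a proper subset of those of $S$, and the induction hypothesis applies to both halves. ∎

**Lemma 2 (aligning).** *There is $\sigma$ with $S\to\sigma$ such that each member of $\sigma$ has an edge whose line passes through $o$.*

*Proof.* Let $S=[v_0,\dots,v_n]$ and write $o=\sum\lambda_iv_i$ with $\sum\lambda_i=1$. Induct on the number of nonzero $\lambda_i$. If there are at most two, take $\sigma=\{S\}$. Otherwise two of them have the same sign, say $\lambda_0$ and $\lambda_1$. Bisect $S$ at
$$x=\frac{\lambda_0v_0+\lambda_1v_1}{\lambda_0+\lambda_1}.$$
Since $o=(\lambda_0+\lambda_1)x+\sum_{i\ge2}\lambda_iv_i$, the point $o$ has fewer nonzero barycentric coordinates with respect to each half. The induction hypothesis applies to both. ∎

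Let $E=[b_1,\dots,b_n]$ be an $(n-1)$-simplex whose affine hull does not contain $o$. We say that $S$ **stands over** $E$ if every vertex of $S$ lies on one of the segments $[o,b_1],\dots,[o,b_n]$. In that case $S\subset[o,E]$.

**Lemma 3 (lifting).** *If $S$ stands over $E$ and $E\to\varepsilon$, then there is $\sigma$ with $S\to\sigma$ such that each member of $\sigma$ stands over a member of $\varepsilon$.*

*Proof.* It suffices to treat a single bisection of $E$, since the argument can then be repeated on the pieces. So let $E$ be bisected at a point $x$ of $[b_1,b_2]$, and let $H$ be the hyperplane through $o,x,b_3,\dots,b_n$. It strictly separates $b_1$ from $b_2$. Apply Lemma 1 to $S$ and $H$.

A crossed edge of $S$ joins a point of $[o,b_1]$ to a point of $[o,b_2]$. It therefore lies in the triangle $[o,b_1,b_2]$, which meets $H$ in $[o,x]$. Hence all new vertices lie on $[o,x]$. A piece on the same side of $H$ as $b_1$ has no vertex in $[o,b_2]\setminus\{o\}$, so it stands over $[b_1,x,b_3,\dots,b_n]$. Likewise, a piece on the other side stands over $[x,b_2,b_3,\dots,b_n]$. ∎

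**Lemma 4 (peeling).** *If $\sigma$ is a dissection of $C=[o,E]$ and all its members stand over $E$, then $C\to\sigma$.*

*Proof.* Induct on the number of members of $\sigma$. Choose $S\in\sigma$ containing the barycentre of $E$. As $E$ is a face of $C$, this barycentre is a convex combination of those vertices of $S$ that lie in $E$. These vertices are among $b_1,\dots,b_n$, so all the $b_i$ occur. Thus, after renumbering,
$$S=[p,b_1,\dots,b_n]\qquad\text{with } p\in[o,b_1],\ p\neq b_1.$$

If $p=o$, then $\sigma=\{C\}$. Otherwise bisect $C$ at $p$. The halves are $S$ and $C'=[o,E']$, where $E'=[p,b_2,\dots,b_n]$. By $(*)$, the members of $\sigma\setminus\{S\}$ lie in $C'$ and cover it. They stand over $E'$, because $C'\cap[o,b_1]=[o,p]$. By induction $C'\to\sigma\setminus\{S\}$, and so $C\to\sigma$. ∎

## 3. Proof of the theorems

Say that a dissection $\delta$ *resolves* a simplex $T$ if $T\to\tau$ for some subset $\tau\subset\delta$. This property persists when members of $\delta$ are bisected further.

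**Proposition.** *Let $\alpha$ be a dissection of $P\subset\mathbb R^N$ into $n$-simplices, and let $T_1,\dots,T_m\subset P$ be $n$-simplices, possibly overlapping. Then $\alpha\to\delta$ for some $\delta$ that resolves every $T_i$.*

*Proof.* Induct on $n$. For $n=0$, each $T_i$ is already a member of $\alpha$. Let $n\ge1$. Since a resolved simplex stays resolved, we can treat the $T_i$ one after another. So consider a single simplex $T$.

**Step 1: cut.** The members of $\alpha$ that overlap $T$ lie in the affine hull of $T$, which we identify with $\mathbb R^n$. Cut them by Lemma 1, using each facet hyperplane of $T$ in turn. Every resulting piece either lies in $T$ or does not overlap $T$. By $(*)$, the pieces in $T$ form a dissection of $T$. We leave all other simplices untouched, so we may assume that $\alpha$ is a dissection of $T$.

**Step 2: align.** Write $T=[o,B]$, where $o$ is a vertex and $B$ is the opposite facet. Then $T$ is the union of the segments $[o,b]$ with $b\in B$. By Lemma 2 we may assume that each $S\in\alpha$ has two vertices collinear with $o$. These two lie on the same segment $[o,b]$. So the $n+1$ vertices of $S$ lie on $n$ segments $[o,b_1],\dots,[o,b_n]$ with $b_i\in B$. The $b_i$ are affinely independent, since $S\subset[o,b_1,\dots,b_n]$ has dimension $n$. Thus $S$ stands over the $(n-1)$-simplex $E_S=[b_1,\dots,b_n]\subset B$.

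**Step 3: lift.** Apply the induction hypothesis to the dissection $\{B\}$ and the simplices $E_S$, $S\in\alpha$. It gives $B\to\varepsilon$, where $\varepsilon$ resolves every $E_S$. Applying Lemma 3 to each $S\in\alpha$, we obtain $\alpha\to\delta$, where every member of $\delta$ stands over a member of $\varepsilon$.

**Step 4: peel.** A bisection of a simplex $E\subset B$ induces a bisection of the cone $[o,E]$ at the same point. Hence $B\to\varepsilon$ gives
$$T\to\{[o,E]:E\in\varepsilon\}.$$
For $E\in\varepsilon$, let $\delta_E$ be the set of members of $\delta$ that stand over $E$. They lie in $[o,E]$. Every other member of $\delta$ lies in another of these cones, and so does not overlap $[o,E]$. By $(*)$, $\delta_E$ is a dissection of $[o,E]$. Lemma 4 gives $[o,E]\to\delta_E$ for every $E$. Therefore $T\to\delta$, and $\delta$ resolves $T$. ∎

**Proof of Theorems 1 and 2.** Apply the Proposition to $\alpha$ and the members of $\beta$. We obtain $\alpha\to\delta$, and $T\to\tau_T\subset\delta$ for every $T\in\beta$. Thus $\beta\to\delta'$, where $\delta'=\bigcup_{T\in\beta}\tau_T\subset\delta$. Since $\delta'$ covers $P$, every member of $\delta$ overlaps a member of $\delta'$ by $(*)$, and hence equals it. So $\delta'=\delta$. This proves Theorem 2, and with it Theorem 1. ∎
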